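\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Energy gap for the Fujita equation]{A short proof of the energy gap for the supercritical Fujita equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wei and Wu showed that the positive constant minimizes the weighted energy among bounded positive self similar solutions of the supercritical Fujita equation, and that a gap separates it from the other solutions. We give a short proof of both statements, valid for every $p>1$ and without a sign condition. The idea is to multiply the initial value by a constant $a$. The blow up time is monotone in $a$, and wherever it is differentiable the comparison principle forces type I blow up with a constant profile. The argument shows more generally that every bounded Lipschitz initial value which leads to blow up has at least the entropy of the constant.
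\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $p>1$ and $u_0\in L^\infty(\R^n)$. This paper concerns the Cauchy problem
\begin{equation}\label{Cauchy}
\left\{\begin{array}{ll}
\partial_t u=\Delta u+|u|^{p-1}u &\text{in}~\R^n\times(0,T),\\
u(\cdot,0)=u_0,
\end{array}\right.
\end{equation}
whose study goes back to Fujita \cite{Fujita}. If the maximal existence time $T$ is finite, then $\|u(\cdot,t)\|_\infty\to\infty$ as $t\to T$, and we say that $u$ blows up. We write
\[\gamma=\frac1{p-1},\qquad \kappa=\gamma^\gamma,\qquad \rho(y)=(4\pi)^{-\frac n2}e^{-\frac{|y|^2}4}.\]
The blow up has type I when $(T-t)^\gamma\|u(\cdot,t)\|_\infty$ stays bounded.

In the variables of Giga and Kohn \cite{GK},
\begin{equation}\label{variables}
W(y,\tau)=(T-t)^\gamma u(x_0+\sqrt{T-t}\,y,t),\qquad T-t=e^{-\tau},
\end{equation}
the equation becomes
\begin{equation}\label{flow}
\partial_\tau W=\Delta W-\frac y2\cdot\nabla W-\gamma W+|W|^{p-1}W.
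\end{equation}
This is the gradient flow of the weighted energy
\[E(w)=\int_{\R^n}\left(\frac12|\nabla w|^2+\frac\gamma2w^2-\frac1{p+1}|w|^{p+1}\right)\rho\,dy.\]
Type I singularities are therefore modelled on the bounded solutions of
\begin{equation}\label{profile}
\Delta w-\frac y2\cdot\nabla w-\gamma w+|w|^{p-1}w=0\quad\text{in}~\R^n,
\end{equation}
which are called self similar solutions. Giga and Kohn showed that for $(n-2)p\le n+2$ there are none besides the constants $0$ and $\pm\kappa$. For larger $p$ there can be others, and one would like to recognize the constants by their energy.

\subsection{Setting and main results}
Throughout, $n\ge1$ and $p>1$ are arbitrary. Our aim is a simple proof of the following two theorems.

\begin{theorem}\label{main1}
Every bounded solution $w\not\equiv0$ of \eqref{profile} satisfies
\[E(w)\ge E(\kappa).\]
\end{theorem}

\begin{theorem}\label{main2}
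For each $m>0$ there is $\epsilon=\epsilon(n,p,m)>0$ such that every non-constant solution $w$ of \eqref{profile} with $\|w\|_\infty\le m$ satisfies
\[E(w)>E(\kappa)+\epsilon.\]
\end{theorem}

Both are due to Wang, Wei and Wu. They are \cite[Theorems 1.1 and 1.3]{WWW} for positive $w$, and a revised version of that paper states them for solutions of arbitrary sign.

For a bounded Lipschitz function $v$, a point $x\in\R^n$ and $r>0$, put
\[v_{x,r}(y)=r^\gamma v(x+\sqrt r\,y),\qquad F_{x,r}(v)=E(v_{x,r}),\qquad \lambda(v)=\sup_{x,r}F_{x,r}(v).\]
These are the $F$-functional and the entropy of \cite{WWW}, where $r$ is written $-t_0$. We obtain Theorem \ref{main1} as a special case of a statement about all blow up solutions, of type I or not.

\begin{theorem}\label{main3}
Let $u_0$ be bounded and Lipschitz. If the solution of \eqref{Cauchy} blows up in finite time, then
\[\lambda(u_0)\ge E(\kappa).\]
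\end{theorem}

Equality holds for $u_0\equiv\kappa$.

\begin{remark}
For radial solutions, Theorem \ref{main1} was first proved by Matano and Merle \cite{MM}, who derived from it a sharp criterion excluding blow up. They also considered rays $\{av\}_{a>0}$ of radial data, and found type I blow up with a constant profile for all but finitely many $a$ above the threshold. Their method rests on the zero number. We are not aware of an earlier proof of Theorem \ref{main3} for general data and exponents.
\end{remark}

\subsection{Idea of the proof: varying the amplitude}
The proof in \cite{WWW} follows the work of Colding--Minicozzi \cite{CM} and Colding--Ilmanen--Minicozzi--White \cite{CIMW} on mean curvature flow. One pushes $w$ along the first eigenfunction of the linearized operator, checks that the entropy drops, and follows the flow to a singularity with constant profile. This needs $w$ to decay at infinity. It also needs decay estimates for the eigenfunction, estimates of $F_{x,r}$ for distant centers and large scales, and an $\varepsilon$-regularity theorem to confine the blow up set. A Federer dimension reduction then removes the decay hypothesis. The recent work \cite{GL} on the exponential nonlinearity uses the same perturbation, again under a decay hypothesis.

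We keep the plan of perturbing and then flowing, but we perturb by multiplying with a constant. The effect on the entropy can be read off from the definition of $E$. Since $a^{p+1}\ge a^2$ for $a\ge1$, and $|\nabla|v||=|\nabla v|$ almost everywhere,
\begin{equation}\label{amplitude}
F_{x,r}(a|v|)=F_{x,r}(av)\le a^2F_{x,r}(v)\qquad\text{for}~a\ge1.
\end{equation}
The blow up time $T(a)$ of the solution $u_a$ starting from $a|u_0|$ is monotone in $a$, so it is differentiable almost everywhere. At a point of differentiability, three applications of the comparison principle give
\[c\,u_a^p\le\partial_au_a\le C(T(a)-t)^{-p\gamma}.\]
Thus the blow up has type I. Moreover, the positive solution $\partial_au_a$ of the linearized equation grows too slowly for the profile to be non-constant. Hence $E(\kappa)\le a^2\lambda(u_0)$, and we let $a\to1$. All estimates are uniform in space, so none of the decay estimates, $\varepsilon$-regularity or dimension reduction is needed. For the gap we add the computation of one finite dimensional Hessian.

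Several ingredients are borrowed. Selecting a parameter at which a monotone function is differentiable is Struwe's monotonicity trick \cite{Struwe}. The use of $u^p$ as a subsolution of the linearized equation comes from Friedman and McLeod \cite{FM}, and the concave change of unknown in Section \ref{sectypeI} from Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. That most members of an ordered family avoid unstable singularities is a familiar principle in generic regularity theory, see \cite{FRS,CCMS}. Lemmas \ref{lempath} and \ref{lemspectrum}, the path argument at the end of Lemma \ref{lemstrict}, and the final compactness argument are in substance from \cite{WWW}; we prove them in full.

\section{Preliminaries}

This section collects the standard facts that we need. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2_\rho=L^2(\R^n,\rho\,dy)$. The Gaussian Sobolev space $H^1_\rho$ embeds compactly in $L^2_\rho$.

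The comparison principle is used for \eqref{Cauchy} and for linear heat equations with a bounded potential, in the following form (see \cite{QS}). If a subsolution and a supersolution are bounded and continuous on $\R^n\times[0,t_1]$, classical for $t>0$, and ordered at $t=0$, then they remain ordered.

For a bounded function $w$, let
\[L_w\phi=\Delta\phi-\frac y2\cdot\nabla\phi-\gamma\phi+p|w|^{p-1}\phi.\]
Since $p\gamma=\gamma+1$, a function $z$ solves $\partial_tz=\Delta z+p|u|^{p-1}z$ exactly when $Z=(T-t)^{p\gamma}z$, written in the variables \eqref{variables}, solves
\begin{equation}\label{linearflow}
\partial_\tau Z=L_WZ-Z.
\end{equation}

\begin{lemma}\label{lemcompact}
Let $(W,Z)$ solve \eqref{flow}, \eqref{linearflow} in $\R^n\times(\tau_0,\infty)$, with $|W|,|Z|\le m$. Then the $y$-derivatives of $W$ up to order three, and of $Z$ up to order two, are continuous and bounded by $C(n,p,m)$ for $\tau\ge\tau_0+1$.

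Any uniformly bounded sequence $(W_k,Z_k)$ of solutions, on time intervals exhausting $\R$, has a subsequence converging in $C^{2,1}_{loc}$ to a solution $(W,Z)$ in $\R^n\times\R$. Along it, $E(W_k(\tau))\to E(W(\tau))$ for every $\tau$.
\end{lemma}

\begin{proof}
The first part is the interior Schauder estimate for $u$, $\nabla u$ and $z$ in the original variables, as in \cite[Propositions 1 and 1']{GK}. That estimate also bounds the local H\"older norms of the derivatives. The second part then follows from the Arzel\`a--Ascoli theorem and dominated convergence.
\end{proof}

Taking $Z=0$, we may apply the lemma to $W$ alone, and in particular to bounded solutions of \eqref{profile}.

\begin{lemma}[Monotonicity formula \cite{GK}]\label{lemmono}
Bounded solutions of \eqref{flow} satisfy
\begin{equation}\label{dissipation}
\frac d{d\tau}E(W(\tau))=-\|\partial_\tau W\|^2.
\end{equation}
If $u$ is a bounded solution of the equation in \eqref{Cauchy} on $\R^n\times[t_1,t_2]$ and $u(t_1)$ is Lipschitz, then for all $x\in\R^n$ and $r>0$,
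\begin{equation}\label{mono}
F_{x,r}(u(t_2))\le F_{x,r+t_2-t_1}(u(t_1)).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{flow} with $\rho\,\partial_\tau W$ gives \eqref{dissipation}. For \eqref{mono}, use \eqref{variables} with $x_0=x$ and $T=t_2+r$, so that $E(W(\tau))=F_{x,T-t}(u(t))$. This quantity is continuous at $t_1$, because by Duhamel's formula $\nabla u(t)$ stays bounded and tends to $\nabla u(t_1)$ almost everywhere.
\end{proof}

In the rest of this section $w$ is a bounded solution of \eqref{profile}. It is the value at $t=0$ of the solution
\begin{equation}\label{U}
U(x,t)=(1-t)^{-\gamma}w\left(\frac x{\sqrt{1-t}}\right),\qquad -\infty<t<1,
\end{equation}
which blows up at $t=1$ unless $w\equiv0$.

\begin{lemma}\label{lempath}
For $x\in\R^n$, $r>0$ and $0<\theta<1$,
\begin{equation}\label{path}
F_{x,r}(w)\le F_{\sqrt\theta x,\,1+\theta(r-1)}(w).
\end{equation}
Consequently $\lambda(w)=E(w)$.
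\end{lemma}

\begin{proof}
Apply \eqref{mono} to $U$ with $t_1=1-1/\theta$ and $t_2=0$. Since $U(t_1)=w_{0,\theta}$ and $(w_{0,\theta})_{x,R}=w_{\sqrt\theta x,\theta R}$, this gives \eqref{path}. As $\theta\to0$, the right hand side tends to $F_{0,1}(w)=E(w)$.
\end{proof}

By the compact embedding, the maximum
\begin{equation}\label{mu}
\mu(w)=\max_{\phi\in H^1_\rho,\ \|\phi\|=1}\int_{\R^n}\left[(p|w|^{p-1}-\gamma)\phi^2-|\nabla\phi|^2\right]\rho\,dy
\end{equation}
is attained by some $f\ge0$. This \emph{first eigenfunction} solves $L_wf=\mu(w)f$, and $f>0$ by the strong maximum principle. Integration by parts shows that $L_w$ is symmetric on the $C^2$ functions $\phi$ whose derivatives up to order two grow at most polynomially, and that for such $\phi$
\begin{equation}\label{pairing}
\langle L_w\phi,f\rangle=\mu(w)\langle\phi,f\rangle.
\end{equation}

\begin{lemma}\label{lemspectrum}
Let $\Lambda w=\gamma w+\frac y2\cdot\nabla w$. Then
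\begin{gather}
L_w\Lambda w=\Lambda w,\qquad L_w\partial_iw=\tfrac12\partial_iw,\label{eigen}\\
\langle(L_w-1)w,w\rangle=(p-1)\|\nabla w\|^2.\label{rayleigh}
\end{gather}
In particular, $\mu(w)>1$ if $w$ is not constant.
\end{lemma}

\begin{proof}
With $y=x/\sqrt{1-t}$, the functions
\[\partial_tU=(1-t)^{-\gamma-1}\Lambda w(y),\qquad \partial_iU=(1-t)^{-\gamma-\frac12}\partial_iw(y)\]
solve $\partial_tz=\Delta z+p|U|^{p-1}z$, which is \eqref{eigen}. Next, $L_ww=(p-1)|w|^{p-1}w$, while testing \eqref{profile} with $\rho w$ gives $\int|w|^{p+1}\rho\,dy=\|\nabla w\|^2+\gamma\|w\|^2$. These two identities yield \eqref{rayleigh}. For the last claim take $\phi=w/\|w\|$ in \eqref{mu}.
\end{proof}

\section{Type I blow up for almost every amplitude}\label{sectypeI}

This section contains the main estimate. Fix a bounded Lipschitz function $v\ge0$ with $M=\|v\|_\infty>0$. For $a>0$, let $u_a$ be the solution of \eqref{Cauchy} with initial value $av$, and let $T(a)$ be its maximal existence time. Then $u_a>0$ for $t>0$, and $T(a)$ is nonincreasing by comparison.

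\begin{proposition}\label{propkey}
Suppose that $T(\cdot)$ is finite near $a$ and differentiable at $a$. Write $u=u_a$ and $T=T(a)$, and let $z$ solve
\begin{equation}\label{z}
\partial_tz=\Delta z+pu^{p-1}z\quad\text{in}~\R^n\times(0,T),\qquad z(\cdot,0)=v,
\end{equation}
with $z$ bounded on compact subintervals of $[0,T)$. Then there are $c,C>0$ such that, for all $t$ close to $T$,
\begin{equation}\label{key}
c\,u^p\le z\le C(T-t)^{-p\gamma}\quad\text{in}~\R^n.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} $u^p\le a^pM^{p-1}z$ for $t<T$.

This holds at $t=0$, and $u^p$ is a subsolution of \eqref{z} because
\[(\partial_t-\Delta-pu^{p-1})u^p=-p(p-1)u^{p-2}|\nabla u|^2\le0.\]

\textbf{Step 2:} $u+hz\le u_{a+h}$ for $h>0$ and $t<T(a+h)$.

The two sides agree at $t=0$, and by convexity
\[(\partial_t-\Delta)(u+hz)=u^p+pu^{p-1}hz\le(u+hz)^p.\]

\textbf{Step 3:} $u_{a+h}\le Ch^{-\gamma}$ for $0<h\le1$ and $t<T(a+2h)$, where $C=C(a,p,M)$.

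Set
\[\delta=\left[(a+h)^{1-p}-(a+2h)^{1-p}\right]M^{1-p},\qquad \Psi(s)=(s^{1-p}+\delta)^{-\gamma},\]
with $\Psi(0)=0$. The derivative
\[\Psi'(s)=\frac{\Psi(s)^p}{s^p}=(1+\delta s^{p-1})^{-p\gamma}\]
is decreasing, so $\Psi$ is concave. Hence, with $\bar u=u_{a+2h}$,
\[(\partial_t-\Delta)\Psi(\bar u)=\Psi'(\bar u)\bar u^p-\Psi''(\bar u)|\nabla\bar u|^2\ge\Psi(\bar u)^p.\]
Since $v\le M$, the choice of $\delta$ gives $\Psi((a+2h)v)\ge(a+h)v$. Therefore
\[u_{a+h}\le\Psi(\bar u)\le\delta^{-\gamma}\qquad\text{for}~t<T(a+2h).\]
The claim follows because $\delta\ge(p-1)(a+2)^{-p}M^{1-p}h$.

\textbf{Step 4:} The upper bound in \eqref{key}.

Fix $K>2|T'(a)|$, so that $T(a+2h)>T-Kh$ for all small $h>0$. Given $t$ close to $T$, take $h=(T-t)/K$. Then $t<T(a+2h)$, and Steps 2 and 3 give
\[z(\cdot,t)\le h^{-1}u_{a+h}(\cdot,t)\le Ch^{-\gamma-1}=CK^{p\gamma}(T-t)^{-p\gamma}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main3} and Theorem \ref{main1}}

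We now pass to a blow up limit in \eqref{key}.

\begin{proof}[Proof of Theorem \ref{main3}]
Take $v=|u_0|$ in Section \ref{sectypeI}. The solution starting from $u_0$ lies between $-u_1$ and $u_1$, so $T(a)\le T(1)<\infty$ for $a\ge1$. By Lebesgue's theorem on monotone functions, $T(\cdot)$ is differentiable at almost every $a>1$. We show that for each such $a$,
\begin{equation}\label{goal}
E(\kappa)\le\lambda(av).
\end{equation}
Since $\lambda(av)\le a^2\lambda(u_0)$ by \eqref{amplitude}, the theorem follows on letting $a\to1$. Let $u$, $T$ and $z$ be as in Proposition \ref{propkey}.

\textbf{Step 1:} There is a bounded solution $(W,Z)$ of \eqref{flow}, \eqref{linearflow} in $\R^n\times\R$ such that $W\not\equiv0$ and
\begin{equation}\label{limit}
W\ge0,\qquad cW^p\le Z\le C,\qquad E(W(\tau))\le\lambda(av)\quad\text{for all}~\tau.
\end{equation}

We have $\|u(\cdot,t)\|_\infty\ge\kappa(T-t)^{-\gamma}$ for every $t<T$. Otherwise, comparison with a solution of $\xi'=\xi^p$ would keep $u$ bounded up to time $T$. So we can choose $t_k\uparrow T$ and $x_k\in\R^n$ with $u(x_k,t_k)\ge\frac\kappa2(T-t_k)^{-\gamma}$. The points $x_k$ need not stay bounded. Define
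\[W_k(y,\tau)=(T-t)^\gamma u(x,t),\qquad Z_k(y,\tau)=(T-t)^{p\gamma}z(x,t),\]
where $T-t=(T-t_k)e^{-\tau}$ and $x=x_k+\sqrt{T-t}\,y$. These pairs solve \eqref{flow}, \eqref{linearflow}. By \eqref{key}, they satisfy $cW_k^p\le Z_k\le C$ on time intervals exhausting $\R$. Also $W_k(0,0)\ge\kappa/2$, and by \eqref{mono}
\[E(W_k(\tau))=F_{x_k,T-t}(u(t))\le F_{x_k,T}(av)\le\lambda(av).\]
Lemma \ref{lemcompact} provides the required limit.

\textbf{Step 2:} In Step 1 we may take $W$ independent of $\tau$.

By Lemma \ref{lemcompact}, the translates $(W,Z)(\cdot,\cdot\pm j)$ converge, along a sequence $j\to\infty$, to solutions $(w_\pm,Z_\pm)$ which again satisfy \eqref{limit}. The function $E(W(\tau))$ is bounded and monotone, so it has limits $E_\pm$ as $\tau\to\pm\infty$. Then $E(w_\pm(\tau))\equiv E_\pm$, and \eqref{dissipation} shows that $w_\pm$ do not depend on $\tau$.

Suppose that both $w_+$ and $w_-$ vanish. Then $E_+=E_-=0$, so $E(W(\tau))$ is constant. By \eqref{dissipation}, $W\equiv w_+=0$, contrary to Step 1. Thus one of the pairs $(w_\pm,Z_\pm)$ has nonzero first component. We rename it $(w,Z)$.

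\textbf{Step 3:} $w\equiv\kappa$.

Let $f$ be the first eigenfunction of $L_w$, and put $g(\tau)=\langle Z(\tau),f\rangle$. By \eqref{limit}, $g$ is positive and bounded on $\R$. By \eqref{linearflow} and \eqref{pairing}, which applies in view of Lemma \ref{lemcompact},
\[g'=(\mu(w)-1)g.\]
Hence $\mu(w)=1$, and $w$ is constant by Lemma \ref{lemspectrum}. Being nonnegative and nonzero, it equals $\kappa$. The last inequality in \eqref{limit} is now \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The solution \eqref{U} starts from the bounded Lipschitz function $w$ and blows up. By Lemma \ref{lempath} and Theorem \ref{main3},
\[E(w)=\lambda(w)\ge E(\kappa).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main2}}

\subsection{The strict inequality}
For a non-constant self similar solution, a small increase of the amplitude actually lowers the entropy.

\begin{lemma}\label{lemstrict}
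Let $w$ be a bounded non-constant solution of \eqref{profile}. Then for all $a>1$ close to $1$,
\[E(\kappa)\le\lambda(aw)<E(w).\]
\end{lemma}

\begin{proof}
The solution starting from $a|w|$ lies above $|U|$, so it blows up. As $\lambda(a|w|)=\lambda(aw)$, the first inequality follows from Theorem \ref{main3}.

For the second, we may assume that $b\cdot\nabla w\not\equiv0$ for every $b\ne0$. Indeed, after a rotation we can delete the variables on which $w$ does not depend, and this changes neither $E(w)$ nor $\lambda(aw)$. Put
\[\Phi(a,x,r)=F_{x,r}(aw)=E(aw_{x,r}).\]

\textbf{Step 1:} $(1,0,1)$ is a nondegenerate local maximum point of $\Phi$.

The functional $E$ is $C^2$ on $H^1_\rho\cap L^{p+1}_\rho$, and $E'(w)=0$. By Lemma \ref{lemcompact}, $(a,x,r)\mapsto aw_{x,r}$ is a $C^2$ map into this space. Its derivative at $(1,0,1)$ in the direction $(\alpha,b,\beta)$ is
\[\phi=\psi+\eta,\qquad\text{where}\quad\psi=\alpha w+\beta\Lambda w,\quad\eta=b\cdot\nabla w.\]
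By the chain rule, $(1,0,1)$ is a critical point of $\Phi$, and the Hessian in this direction is $E''(w)[\phi,\phi]=-\langle L_w\phi,\phi\rangle$. The symmetry of $L_w$, \eqref{eigen} and \eqref{rayleigh} give
\begin{align*}
\langle L_w\phi,\phi\rangle
&=\langle(L_w-1)\psi,\psi\rangle+\|\psi\|^2+\langle\psi,\eta\rangle+\tfrac12\|\eta\|^2\\
&=(p-1)\alpha^2\|\nabla w\|^2+\tfrac12\|\psi\|^2+\tfrac12\|\psi+\eta\|^2.
\end{align*}
If this vanishes, then $\alpha=0$, $\beta\Lambda w\equiv0$ and $b=0$. But $\Lambda w\not\equiv0$, since $U$ is not stationary, so $\beta=0$ as well. Thus the Hessian is negative definite.

\textbf{Step 2:} From the local maximum to the entropy.

By Step 1 there is $\sigma\in(0,1)$ such that, with
\[D=\{(x,r):|x|^2+|r-1|\le\sigma\},\]
we have $\Phi<E(w)$ at every point of $[1,1+\sigma]\times D$ other than $(1,0,1)$. In particular
\[E_*:=\max_{(x,r)\in\partial D}F_{x,r}(w)<E(w).\]
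If $(x,r)\notin D$, then \eqref{path} with $\theta=\sigma/(|x|^2+|r-1|)$ gives $F_{x,r}(w)\le E_*$, and so $\Phi(a,x,r)\le a^2E_*$ by \eqref{amplitude}. Therefore
\[\lambda(aw)\le\max\Big\{\max_D\Phi(a,\cdot,\cdot),\ a^2E_*\Big\}.\]
Both entries are less than $E(w)$ when $a>1$ is close to $1$.
\end{proof}

\subsection{The gap}
Compactness now makes the strict inequality uniform.

\begin{proof}[Proof of Theorem \ref{main2}]
If the theorem fails, there are non-constant solutions $w_k$ of \eqref{profile} with $\|w_k\|_\infty\le m$ and $E(w_k)\le E(\kappa)+1/k$. By Lemma \ref{lemcompact} and Theorem \ref{main1}, a subsequence converges in $C^2_{loc}$ to a bounded solution $w$ with
\[E(w)=E(\kappa)=\left(\frac12-\frac1{p+1}\right)\kappa^{p+1}>0.\]
Lemma \ref{lemstrict} forces $w\equiv\pm\kappa$. The gradients $\nabla w_k$ are uniformly bounded, so $\Lambda w_k\to\pm\gamma\kappa$ in $L^2_\rho$.

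Let $f_k>0$ be the first eigenfunction of $L_{w_k}$, with $\|f_k\|=1$. Since $\mu(w_k)>1$, we get from \eqref{pairing}, \eqref{eigen} and \eqref{mu} that
\[\langle\Lambda w_k,f_k\rangle=0,\qquad\|\nabla f_k\|^2\le pm^{p-1}.\]
A subsequence of $f_k$ therefore converges in $L^2_\rho$ to some $f\ge0$ with $\|f\|=1$ and $\int f\rho\,dy=0$. No such function exists.
\end{proof}

\section{Two further questions}

Besides Theorems \ref{main1} and \ref{main2}, the paper \cite{WWW} contains an application to the blow up set, and an extension of the lower bound to positive suitable weak solutions when $(n-3)p<n+1$. These are derived there from the bounded case with additional tools, and we have not revisited them. Our argument leaves the following questions untouched.

\textbf{Question 1} (from \cite{WWW})\textbf{:} Is the lower bound $E(w)\ge E(\kappa)$ true for unbounded positive suitable weak solutions of \eqref{profile} when $(n-3)p\ge n+1$?

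By Theorem \ref{main3}, it would be enough to find, for each $\varepsilon>0$, a bounded Lipschitz initial value which leads to blow up and has entropy at most $E(w)+\varepsilon$.

\textbf{Question 2:} Can the constant $\epsilon$ in Theorem \ref{main2} be chosen independently of $m$?

\end{document}
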